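\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\ka}{\ensuremath{\Bbbk}}
\newcommand{\ks}{\ensuremath{\Bbbk_s}}
\newcommand{\kka}{\ensuremath{\overline{\Bbbk}}}
\newcommand{\K}{\ensuremath{\mathbb{K}}}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\A}{\ensuremath{\mathbb{A}}}
\newcommand{\F}{\ensuremath{\mathbb{F}}}
\newcommand{\Pro}{\ensuremath{\mathbb{P}}}
\newcommand{\CG}{\ensuremath{\mathfrak{C}}}
\newcommand{\SG}{\ensuremath{\mathfrak{S}}}
\newcommand{\g}{\ensuremath{\mathfrak{g}}}
\newcommand{\OO}{\ensuremath{\mathcal{O}}}
\newcommand{\LL}{\ensuremath{\mathcal{L}}}
\newcommand{\At}{\ensuremath{\mathcal{A}}}
\newcommand{\XX}{\ensuremath{\overline{X}}}
\newcommand{\Sb}{\ensuremath{\overline{S}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
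\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nm}{\operatorname{N}}

\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title[Rationality of images of $\Pro^2$]{Rationality of separable images of $\Pro^2$ and of its quotients by finite group schemes over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ka$ be a field. Trepalin showed that quotients of $\Pro^2_{\ka}$ by finite groups of automorphisms are $\ka$-rational when $\ka$ has characteristic zero. We prove that no group is needed: over any field, perfect or not, every surface which is the image of $\Pro^2_{\ka}$ under a separable morphism is $\ka$-rational. We also describe the Galois twists of such surfaces up to birational equivalence, and prove that $\Pro^2_{\ka}/G$ is $\ka$-rational for every finite, possibly non-reduced, subgroup scheme $G$ of $\mathrm{PGL}_3$.
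\end{abstract}

\maketitle

\section{Introduction}

Let $\ka$ be a field and let $F \supset \ka$ be a subfield of finite index in $\ka(x_1,\dots,x_n)$. The L\"uroth problem asks whether $F$ is purely transcendental over $\ka$. Geometrically, one is given a dominant rational map $\Pro^n_{\ka} \dashrightarrow Y$ and asks whether $Y$ is $\ka$-rational. When $Y$ is the quotient by a finite group of projective transformations, this is a version of Noether's problem.

For $n=1$ the answer is always positive by L\"uroth's theorem. For $n=2$ one has the following classical result.

\begin{theorem}[G.\,Castelnuovo, O.\,Zariski \cite{Zar58}]
\label{castelnuovo}
A surface over an algebraically closed field which admits a separable dominant rational map from $\Pro^2$ is rational.
\end{theorem}

Segre \cite{Seg51} showed that this fails over $\Q$ and over $\mathbb{R}$. Positive results over nonclosed fields were obtained for monomial actions in \cite{Haj87} and for cyclic groups of projective transformations in \cite{AHK00}. Our starting point is the following theorem.

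\begin{theorem}[{A.\,Trepalin \cite[Theorem 1.3]{Tr14}}]
\label{trepalin}
If $\operatorname{char}\ka=0$, then $\Pro^2_{\ka}/G$ is $\ka$-rational for every finite subgroup $G$ of $\mathrm{PGL}_3(\ka)$.
\end{theorem}

Trepalin later extended it to quotients of smooth geometrically rational surfaces $X$ with $K_X^2\geq5$ and $X(\ka)\ne\varnothing$ (see \cite{Tr18}, \cite{Tr19}), and described quotients of Severi--Brauer surfaces (see \cite{Tr21}). These works treat Galois morphisms in characteristic zero and rely on lists of finite groups. Images of $\Pro^2$ under arbitrary morphisms were studied over $\mathbb{C}$ by Gurjar, Pradeep and Zhang \cite{GPZ02}. According to the recent preprint \cite{Loc26} (see also \cite{Fin26}), normal images of complex projective spaces are finite quotients of weighted projective spaces. We do not use these preprints.

Our main result is a L\"uroth theorem for morphisms from the plane.

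\begin{theorem}
\label{main}
Let $\ka$ be any field and let $f\colon \Pro^2_{\ka}\to Y$ be a separable surjective morphism onto a projective surface. Then $Y$ is $\ka$-rational.
\end{theorem}

The morphism $f$ need not be Galois, its degree may be divisible by the characteristic, and $\ka$ may be imperfect. We deduce Theorem \ref{main} from a statement in which $f$ exists only over the separable closure $\ks$.

\begin{theorem}
\label{forms}
Let $Y$ be a normal projective surface over any field $\ka$ such that there is a separable surjective morphism $f\colon\Pro^2_{\ks}\to Y\otimes\ks$. Then $Y$ is birationally equivalent over $\ka$ to one of the following:

{\rm (A)} a Severi--Brauer surface;

{\rm (B)} a product $C\times\Pro^1_{\ka}$, where $C$ is a smooth conic;

{\rm (C)} a surface $\Nm_{L/\ka}(\xi)=c$, where $L/\ka$ is a separable non-Galois cubic extension and $c\in\ka^*$.

If $Y$ is $\ka$-unirational or has a smooth $\ka$-point, then $Y$ is $\ka$-rational.
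\end{theorem}

\begin{corollary}
\label{SB}
A surface which is the image of a Severi--Brauer surface $S$ under a separable morphism is either $\ka$-rational or birationally equivalent to $S$.
\end{corollary}

For quotients, separability is not required.

\begin{theorem}
\label{schemes}
Let $\ka$ be any field and let $G\subset\mathrm{PGL}_{3,\ka}$ be a finite subgroup scheme. Then $\Pro^2_{\ka}/G$ is $\ka$-rational.
\end{theorem}

\begin{corollary}
\label{linear}
For any field $\ka$ and any finite subgroup scheme $G\subset\mathrm{GL}_{3,\ka}$, the field $\ka(x_1,x_2,x_3)^G$ is purely transcendental over $\ka$.
\end{corollary}

Theorem \ref{main} fails for rational maps by \cite{Seg51}, and it fails for $\Pro^3_{\ka}$ by \cite[Example 2.3]{AHK00}. It also fails for inseparable morphisms, even if $Y$ is assumed to be geometrically rational (see Example \ref{example}). We do not know whether it holds with $\Pro^2_{\ka}$ replaced by the other surfaces considered in \cite{Tr18}.

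The proof of Theorem \ref{forms} goes as follows. As in \cite{GPZ02}, we pass to the universal cover of the smooth locus of $Y$. We show that the resulting surface has a smooth minimal resolution over $\ks$, and that the covering group and the Galois group act trivially on its Picard group. If this surface is singular, we get an invariant ruling with a section, which gives case (B). Otherwise it is $\Pro^2$ and the covering group has odd order. Then we divide successively by normal subgroups, which is the method of \cite{Tr14}. We use the Feit--Thompson theorem, but no classification of finite subgroups of $\mathrm{PGL}_3$.

Section 2 collects facts about invariants. In Section 3 we study the geometry of surfaces dominated by $\Pro^2$. Theorems \ref{main} and \ref{forms} are proved in Section 4, and Theorem \ref{schemes} in Section 5.

Varieties are geometrically integral. Our notation is as follows.

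\begin{itemize}
\item $\ka$ is a field of characteristic $p\geq0$,
\item $\ks\subset\kka$ are its separable and algebraic closures,
\item $\XX$ is the base change of $X$ to the algebraic closure,
\item $\CG_n$ and $\SG_n$ are the cyclic and symmetric groups,
\item $\Omega_X$, $\mathcal{T}_X$, $\omega_X=\OO(K_X)$ are the cotangent, tangent and canonical sheaves,
\item $\Cl(X)$ is the class group and $\rho(X)$ is the Picard number,
\item $\F_n$ is the Hirzebruch surface,
\item $X\approx Y$ stands for birational equivalence over $\ka$.
\end{itemize}

\section{Covers and fields of invariants}

It is convenient to combine a finite group of automorphisms and the Galois group of $\ka$ into one group.

\begin{definition}
\label{cover}
Let $Y$ be a surface over $\ka$. A \textit{cover} of $Y$ is a pair $(X,\Gamma)$, where $X$ is a normal projective surface over $\ks$ whose function field is a finite extension of $\ks(Y)$ and is Galois over $\ka(Y)$, and the group $\Gamma=\Gal(\ks(X)/\ka(Y))$ acts biregularly on the $\ka$-scheme $X$. The finite group $H=\Gal(\ks(X)/\ks(Y))$ is the \textit{geometric group} of the cover.
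\end{definition}

Thus $\Gamma$ acts semilinearly and $\Gamma/H=\Gal(\ks/\ka)$. By Galois descent, $X/H$ is the base change of a normal projective $\ka$-surface $X/\Gamma\approx Y$. If $N\subset H$ is normal in $\Gamma$, and $\Gamma/N$ acts biregularly on a normal projective birational model $X'$ of $X/N$, then $(X',\Gamma/N)$ is again a cover of $Y$.

We recall two standard theorems, valid over any field.

\begin{theorem}[Lang--Nishimura, \cite{Nis55}]
\label{LN}
If a variety with a smooth $\ka$-point admits a rational map to a projective variety $Z$, then $Z(\ka)\neq\varnothing$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{Vos67}}]
\label{tori}
Two-dimensional tori are $\ka$-rational.
\end{theorem}

For groups the next lemma is due to Miyata \cite{Miy71}; see also \cite[Theorem 3.1]{AHK00}. His argument applies to group schemes as well.

\begin{lemma}
\label{miyata}
Let $M\supset\ka$ be a field. Let $G$ be a finite $\ka$-group scheme, or a group with finite orbits, acting on the $\ka$-algebra $M[x]$ and preserving $M$ and $M+Mx$. Then $M(x)^G=M^G(z)$ for some $z\in M[x]\setminus M$.
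\end{lemma}

\begin{proof}
Every nonzero polynomial divides a nonzero invariant one, namely its norm (see \cite[\S12]{Mum70} for group schemes). Hence $M(x)^G$ is the fraction field of $M[x]^G$, and there is an invariant $z$ of least positive degree. Divide an invariant polynomial by $z$ with remainder. The action does not raise degrees, and division by $z$ is unique over $M\otimes_{\ka}R$ for every $\ka$-algebra $R$. So the quotient and the remainder are invariant, and the remainder lies in $M^G$. By induction on the degree, $M[x]^G=M^G[z]$.
\end{proof}

\begin{lemma}
\label{section}
Let $(X,\Gamma)$ be a cover of $Y$. Assume that either

{\rm (i)} there is a $\Gamma$-equivariant morphism $X\to\Pro^1_{\ks}$ with a $\Gamma$-invariant section, whose generic fibre is a smooth curve of genus $0$; or

{\rm (ii)} $X=\Pro^2_{\ks}$ and $\Gamma$ fixes a $\ks$-point.

Then $Y\approx C\times\Pro^1_{\ka}$ for a smooth conic $C$.
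\end{lemma}

\begin{proof}
Blowing up the fixed point reduces (ii) to (i). In case (i) the complement of the section in the generic fibre is $\operatorname{Spec}M[x]$ with $M=\ks(t)$. By Lemma \ref{miyata} one has $\ka(Y)=M^{\Gamma}(z)$. The field $M^H$ is rational over $\ks$ by L\"uroth's theorem. So $M^\Gamma$ is the function field of a $\ka$-form of $\Pro^1$.
\end{proof}

The last two lemmas compute some quotients of two-dimensional commutative groups. Let $T\subset\mathrm{PGL}_{3,\ks}$ be the diagonal torus. We identify it with the subset $x_1x_2x_3\neq0$ of $\Pro^2_{\ks}$, and let $\SG_3$ permute the coordinates. Consider the subgroup scheme
$$
D_3=\{\operatorname{diag}(1,\zeta,\zeta^2)\mid\zeta^3=1\}\subset T .
$$
The characters of $T/D_3$ are generated by $X_i=x_i^3/(x_1x_2x_3)$, so that
\begin{equation}
\label{cubic}
T/D_3=\{X_1X_2X_3=1\}\subset\A^3 .
\end{equation}
For $\Sigma=\CG_3$ the idea of the following lemma appears in \cite{Tr21}.

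\begin{lemma}
\label{isogeny}
Let $\Sigma\subset\SG_3$ be a transitive subgroup and let $D\subset T$ be a non-trivial finite $\Sigma$-invariant subgroup scheme. Then either there is a $\Sigma$-equivariant isogeny $\varphi\colon T\to T$ with $1\ne\ker\varphi\subset D$, or $\Sigma=\SG_3$ and $D=D_3$.
\end{lemma}

\begin{proof}
Identify the character lattice of $T$ with the ring of Eisenstein integers, so that a $3$-cycle acts by a primitive cube root of unity and a transposition acts by $a\mapsto-\bar a$. The characters trivial on $D$ form a nonzero proper ideal $(a)$. If $\Sigma=\CG_3$, let $\varphi$ be given by multiplication by $a$. If $\Sigma=\SG_3$, then $(a)=(\bar a)$, so $(a)=(m)$ or $(a)=(m\sqrt{-3})$ for a positive integer $m$. For $m>1$ take $\varphi(t)=t^m$. The remaining ideal $(\sqrt{-3})$ corresponds to $D_3$.
\end{proof}

For a three-dimensional commutative algebra $A$, let $W_A$ be the algebraic group of units of $A$ modulo scalars. It is an open subset of the plane $\Pro(A)$ and acts on this plane by multiplication.

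\begin{lemma}
\label{dlog}
Let $p=3$ and $A=\ka[x]/(x^3-e)$, and write $u'=du/dx$. Regard the vector space $A/\ka$ as the group $\mathbb{G}_a^2$.

{\rm (i)} If $e\ne0$, then $u\mapsto xu'/u$ induces an isomorphism $W_A/\langle x\rangle\cong A/\ka$.

{\rm (ii)} The map $u\mapsto u'/u$ induces an isomorphism $W_A/W_1\cong A/\ka$, where $W_1$ is the subgroup scheme of height one with Lie algebra $\ka x$.
\end{lemma}

\begin{proof}
Both maps are homomorphisms between smooth connected groups of dimension $2$, so it suffices to find their kernels. Let $R$ be a local $\ka$-algebra, let $u=u_0+u_1x+u_2x^2$ be a unit of $A\otimes R$, and let $c\in R$.

The equation $xu'=cu$ reads $(c-i)u_i=0$ for $i=0,1,2$. Some $u_i$ is a unit. Then $c=i$ and the other two coefficients vanish. This proves (i).

The equation $u'=cu$ reads $u_1=cu_0$, $2u_2=cu_1$, $cu_2=0$. Up to scalars its unit solutions are $1+cx+c^2x^2/2$ with $c^3=0$. This proves (ii).
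\end{proof}

\section{Surfaces dominated by $\Pro^2$}

We use the following facts about the minimal resolution $\pi\colon X\to S$ of a surface with rational singularities over an algebraically closed field.

\smallskip

(R1) The exceptional curves $E_i$ are smooth and rational, their intersection form is negative definite, and $K_X\cdot E_i\geq0$. One has $E_i\cdot E_j\leq1$, the dual graph is a forest, and $p_a(Z)\leq0$ for every nonzero effective exceptional divisor $Z$ (see \cite{Art66}).

(R2) A line bundle of non-negative degree on all $E_i$ is generated by sections locally over $S$. If all the degrees are zero, it is pulled back from $S$ (see \cite[Theorem 12.1]{Lip69}).

(R3) Let $E=\bigcup E_i$. For a vector bundle $\mathcal{F}$ on $X$, the local cohomology group $H^1_E(X,\mathcal{F})$ is dual to $H^0(S,R^1\pi_*(\mathcal{F}^\vee\otimes\omega_X))$ (see \cite[p.~188]{Lip78}).

\subsection{The smooth locus}
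In this subsection and the next, $\K$ is a separably closed field of characteristic $p$, and $f\colon\Pro^2_{\K}\to S$ is a separable surjective morphism onto a normal projective surface. Let $U\subset S$ be the regular locus and put $V=f^{-1}(U)$. An ample sheaf on $S$ pulls back to $\OO(d)$ with $d>0$. So $f$ is finite, and the complement of $V$ is a finite set.

\begin{lemma}
\label{basic}
{\rm (i)} The surface $U$ is smooth, and $\Sb$ is normal.

{\rm (ii)} One has $H^0(U,\Omega_U)=H^0(U,\omega_U)=0$.

{\rm (iii)} The surface $\Sb$ is rational and has rational singularities.

{\rm (iv)} The map $V\to U$ lifts to every connected finite \'etale cover of $U$. In particular, $|\pi_1(U)|\leq\deg f$.
\end{lemma}

\begin{proof}
(i) A finite surjection of regular surfaces is flat. Thus $\overline{U}$ has a faithfully flat cover by the regular scheme $\overline{V}$, and so is regular. The surface $\Sb$ is Cohen--Macaulay, because $S$ is, and it is regular in codimension one. Hence it is normal.

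(ii) Since $f$ is separable, a nonzero form on $U$ pulls back to a nonzero form on $V$. This form would extend to $\Pro^2$, which is impossible.

(iii) A resolution $\pi\colon X\to\Sb$ is rational by Theorem \ref{castelnuovo}, so $H^1(X,\OO_X)=0$. By the Leray spectral sequence, $H^0(R^1\pi_*\OO_X)$ embeds in $H^2(\Sb,\OO)$. The latter is dual to $H^0(\Sb,\omega_{\Sb})$, which vanishes by (ii).

(iv) By purity of the branch locus, $V$ is simply connected.
\end{proof}

\begin{lemma}
\label{sc}
Assume that $\pi_1(U)=1$. Then $\Cl(\Sb)\cong\Z$, and the map $f^*\colon H^1(U,\OO_U)\to H^1(V,\OO_V)$ is injective.
\end{lemma}

\begin{proof}
A purely inseparable extension of $\K$ does not change $\pi_1(U)$, so we may assume that $\K$ is algebraically closed.

The group $\Cl(S)=\Pic(U)$ is finitely generated because $S$ is rational. Taking norms shows that the kernel of $\Pic(U)\to\Pic(V)=\Z$ is torsion. So $\Cl(S)$ has rank one. Suppose that the class of a divisor $D$ has prime order $\ell$. If $\ell\neq p$, it defines a non-trivial \'etale cover of $U$, which is impossible. If $\ell=p$, write $pD=\operatorname{div}g$ on $U$ and $f^*D=\operatorname{div}h$ on $V$. After scaling $h$ one has $g=h^p$. By separability $h\in\K(S)$, so $D$ is principal, a contradiction.

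If $p=0$, the second assertion follows by taking traces. Let $p>0$. It suffices to show that the vector bundle $\mathcal{Q}=f_*\OO_V/\OO_U$ has no sections. The space $H^0(U,\mathcal{Q})$ is finite-dimensional, since $S$ is normal and projective and $S\setminus U$ is finite. The $p$-th power map acts on it, and is injective by separability. Hence this space is spanned by fixed vectors (see \cite[\S14]{Mum70}).

A fixed vector is given by an open covering $\{U_i\}$ of $U$ and functions $h_i\in\OO(f^{-1}U_i)$ such that $h_i-h_j$ and $a_i=h_i^p-h_i$ are sections of $\OO_U$. The equations $t_i^p-t_i=a_i$, glued by $t_i-t_j=h_i-h_j$, define a finite \'etale cover of $U$. It has a section $t_i=b_i\in\OO(U_i)$. The functions $h_i-b_i$ glue to a function on $V$, which is constant. So $h_i\in\OO(U_i)$ and the vector is zero.
\end{proof}

\subsection{Smoothness of the minimal resolution}
Over an imperfect field a resolution of singularities is regular, but may fail to be smooth. We show that this does not happen in our situation. The approach to lifting derivations through (R3) goes back to Wahl \cite{Wah75}.

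\begin{proposition}
\label{resolution}
Assume that $\pi_1(U)=1$. Then there is a smooth projective surface $X$ over $\K$ with a morphism $X\to S$ such that $\XX\to\Sb$ is the minimal resolution. Moreover, $\Pic(X)=\Pic(\XX)$.
\end{proposition}

\begin{proof}
The last equality holds for every smooth projective geometrically rational surface over a separably closed field. Indeed, such a surface has a rational point, and its Picard scheme is \'etale as $H^1(X,\OO_X)=0$.

The minimal resolution of $\Sb$ is defined over a finite extension of $\K$. This extension is a tower of purely inseparable extensions of degree $p$, and our hypotheses hold over every intermediate field. So we may assume that the resolution $\pi\colon X\to S'=S\otimes\K'$ is defined over $\K'=\K(\alpha)$, where $\alpha^p\in\K$ and $\alpha\notin\K$, and we must descend it to $\K$. Put $U'=U\otimes\K'=X\setminus E$ and $V'=V\otimes\K'$. The derivation $\delta=d/d\alpha$ of $\K'$ acts on $\OO_{U'}$ and $\OO_{V'}$ and commutes with $f^*$. We show that it extends to $\OO_X$.

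\smallskip

\textit{Step 1.} Given a derivation $\theta$, a \textit{$\theta$-connection} on a line bundle $\LL$ is an additive map $\nabla\colon\LL\to\LL$ with $\nabla(gs)=\theta(g)s+g\nabla(s)$. We claim that every line bundle $\LL$ on $U'$ has a $\delta$-connection.

If $g_{ij}$ are transition functions of $\LL$, the obstruction is the class of the cocycle $\delta(g_{ij})/g_{ij}$ in $H^1(U',\OO)$. Its image in $H^1(V',\OO)$ is the obstruction for $f^*\LL\cong\OO(d)$. This image vanishes, because $\OO(d)$ is defined over $\K$. The claim now follows from Lemma \ref{sc}.

\smallskip

\textit{Step 2.} Let $\LL_1,\dots,\LL_r$ be a basis of $\Pic(X)$. Let $\At$ be the sheaf of tuples $(\theta,\nabla_1,\dots,\nabla_r)$, where $\theta$ is a $\K'$-derivation of $\OO_X$ and $\nabla_i$ is a $\theta$-connection on $\LL_i$. It is an extension of $\mathcal{T}_X$ by $\OO_X^r$. Its dual is the Atiyah extension \cite{Ati57}
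$$
0\to\Omega_X\to\At^\vee\to\OO_X^r\to0,
$$
whose class is, up to sign, $(c_1(\LL_i))_i\in H^1(X,\Omega_X)^r$. We claim that $H^1_E(X,\At)=0$. This may be checked over the algebraic closure.

The space $H^2(S',\pi_*\Omega_X)$ is dual to $\operatorname{Hom}(\pi_*\Omega_X,\omega_{S'})$. The latter embeds in $\operatorname{Hom}(\Omega_{U'},\omega_{U'})=H^0(U',\Omega_{U'})$, which is zero by Lemma \ref{basic}(ii). By the Leray spectral sequence the map
$$
H^1(X,\Omega_X)\to H^0(S',R^1\pi_*\Omega_X)
$$
is surjective. Since $\XX$ is rational, $H^1(X,\Omega_X)$ has dimension $r$. The classes $c_1(\LL_i)$ form a basis of it, because the intersection form is unimodular. Therefore the first arrow of the exact sequence
$$
\OO_{S'}^r\to R^1\pi_*\Omega_X\to R^1\pi_*\At^\vee\to R^1\pi_*\OO_X^r=0
$$
is surjective, and $R^1\pi_*\At^\vee=0$.

By (R1) and (R2), locally over $S'$ the sheaf $\At^\vee\otimes\omega_X$ is a quotient of a sum of copies of $\At^\vee$. The functor $R^1\pi_*$ is right exact, since the fibres of $\pi$ have dimension at most one. Hence $R^1\pi_*(\At^\vee\otimes\omega_X)=0$, and the claim follows from (R3).

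\smallskip

\textit{Step 3.} Now consider tuples $(\theta,\nabla_1,\dots,\nabla_r)$ in which the derivation $\theta$ restricts to $\delta$ on $\K'$. They exist locally because $X$ is smooth, so they form an $\At$-torsor on $X$. By Step 1 this torsor has a section $s$ over $U'$ with $\theta=\delta$. Let $j\colon U'\to X$ be the inclusion. The differences between $s$ and local sections of the torsor glue to an element of
$$
H^0(X,j_*j^*\At/\At)=H^1_E(X,\At)=0 .
$$
So $s$ extends to $X$. In particular, $\delta$ preserves $\OO_X$.

One has $\delta(\alpha)=1$ and $\delta^p=0$. Hence $\OO_X$ is a module over the matrix algebra $\K\langle\alpha,\delta\rangle=\operatorname{End}_{\K}(\K')$, and so $\OO_X=(\ker\delta)\otimes_{\K}\K'$. The sheaf of rings $\ker\delta$ thus defines an $S$-scheme whose base change to $\K'$ is $X$. This scheme is smooth and projective over $\K$, since $X$ is so over $\K'$.
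\end{proof}

\subsection{The action on the Picard group}

\begin{lemma}
\label{E8}
A smooth projective rational surface over an algebraically closed field cannot contain two disjoint configurations of $(-2)$-curves of type $E_8$.
\end{lemma}

\begin{proof}
Let $X$ be a counterexample with least $\rho(X)$. Contract the two configurations by $\pi\colon X\to Z$. The surface $Z$ is projective and $K_X=\pi^*K_Z$ (see \cite[Theorem 2.7]{Art62}). Since the lattice $E_8$ is unimodular, (R2) shows that every Weil divisor on $Z$ is Cartier. The divisor $K_Z$ is not nef. If $\rho(Z)=1$, then $K_Z^2>0$, whereas $K_Z^2=K_X^2=10-17$. So $\rho(Z)\geq2$.

By the cone theorem (see \cite{Tan14} for positive characteristic), the Mori cone of $Z$ has a $K_Z$-negative extremal ray spanned by a curve. Let $C$ be any irreducible curve in this ray. Then $C^2\leq0$ and
$$
2p_a(C)-2=C^2+K_Z\cdot C<0 .
$$
Thus $C\cong\Pro^1$. As $C$ is a smooth Cartier divisor, it avoids the singular points of $Z$. Moreover, $C^2$ equals $-1$ or $0$. If $C^2=-1$, contracting $C$ contradicts the choice of $X$. If $C^2=0$, then $h^0(C)\geq2$ by Riemann--Roch, so some member of $|C|$ passes through a singular point. But its components lie in the same extremal ray, a contradiction.
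\end{proof}

\begin{proposition}
\label{trivial}
Let $S$ be a normal projective rational surface over $\kka$ with rational singularities and $\Cl(S)\cong\Z$. Let $X$ be its minimal resolution. Then every semilinear automorphism $\gamma$ of $S$ acts trivially on $\Pic(X)$.
\end{proposition}

\begin{proof}
Let $\Lambda\subset\Pic(X)$ be spanned by the exceptional curves $E_i$, so that $\Pic(X)/\Lambda=\Cl(S)\cong\Z$. The automorphism $\gamma$ preserves effective classes, so it acts trivially on this quotient. It also preserves the decomposition of $\Pic(X)\otimes\Q$ into $\Lambda\otimes\Q$ and its orthogonal complement. It is therefore enough to show that $\gamma E_i=E_i$ for all $i$.

Suppose not, and let $B$ be a connected component of the union of those $E_i$ which are moved by $\gamma$. We claim that
\begin{equation}
\label{star}
\gamma y-y\in\Lambda
\end{equation}
for every $\Q$-divisor $y$ supported on $B$ such that $y\cdot E_i\in\Z$ for all $E_i\subset B$.

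Indeed, $\Lambda$ is primitive in the unimodular lattice $\Pic(X)$, so the map $\Pic(X)\to\operatorname{Hom}(\Lambda,\Z)$ is surjective. Choose $D\in\Pic(X)$ with $D\cdot E_i=y\cdot E_i$ for all moved curves $E_i$. Then $\gamma D-D$ and $\gamma y-y$ have the same intersection with each moved curve, and both are orthogonal to each invariant one. Since $\gamma D-D\in\Lambda$ and $\Lambda$ is negative definite, they are equal. This proves \eqref{star}.

Assume that $\gamma B=B$. An automorphism of a finite tree without fixed vertices reverses an edge. So $B=B_1\cup\gamma B_1$, where $\gamma$ interchanges the two halves, and they meet only at $E_1\cap\gamma E_1$ for some $E_1\subset B_1$. Let $y$ be the $\Q$-divisor supported on $B$ which has $y\cdot E_1=-1$ and is orthogonal to the other curves of $B$. Define $x$ in the same way with $B_1$ in place of $B$. The coefficient of $E_1$ in $x$ is $c=-x^2>0$. The divisor $x-\gamma x$ has intersection $-1-c$ with $E_1$, intersection $1+c$ with $\gamma E_1$, and is orthogonal to the other curves of $B$. Therefore
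$$
y-\gamma y=\frac{x-\gamma x}{1+c}.
$$
The coefficient of $E_1$ here is $c/(1+c)\notin\Z$, which contradicts \eqref{star}.

Thus $B$ and $\gamma B$ are disjoint. Now \eqref{star} says that every $y$ as above is integral, that is, the lattice spanned by the curves of $B$ is unimodular. We recall why this forces the type $E_8$ (cf. \cite[\S25]{Lip69}). There is an integral divisor $Z$ supported on $B$ with $Z\cdot E_i=-K_X\cdot E_i\leq0$ for all $E_i\subset B$. By negative definiteness $Z\geq0$. If $Z\ne0$, then $p_a(Z)=1$, contrary to (R1). So $B$ consists of $(-2)$-curves, and the only unimodular connected Dynkin diagram is $E_8$. The configurations $B$ and $\gamma B$ contradict Lemma \ref{E8}.
\end{proof}

\begin{corollary}
\label{reduction}
Let $Y$ and $f$ be as in Theorem \ref{forms}. Then either $Y$ is as in case {\rm (B)}, or $Y$ has a cover $(\Pro^2_{\ks},\Gamma)$ such that $|H|\leq\deg f$ and every non-trivial element of $H$ has only finitely many fixed $\kka$-points.
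\end{corollary}

\begin{proof}
Let $Y^0$ be the regular locus of $Y$. By Lemma \ref{basic}(iv), the universal cover $U_0$ of $Y^0\otimes\ks$ has degree at most $\deg f$. It is also the universal pro-\'etale cover of $Y^0$. So its function field is Galois over $\ka(Y)$, and the Galois group $\Gamma$ acts on the normalization $S$ of $Y$ in this field. The morphism $f$ factors through $S$. The regular locus of $S$ contains $U_0$ and is therefore simply connected.

Let $X\to S$ be given by Proposition \ref{resolution}. Automorphisms of $\ks$ extend uniquely to $\kka$, so $\Gamma$ acts on $\Sb$, on its minimal resolution $\XX$, and hence on $X$. By Lemmas \ref{basic} and \ref{sc} and Proposition \ref{trivial}, it acts trivially on $\Pic(X)=\Pic(\XX)$.

If $\Sb$ is smooth, then $\Sb\cong\Pro^2_{\kka}$, and so $S\cong\Pro^2_{\ks}$. The group $H$ acts freely on $U_0$, whose complement is finite.

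If $\Sb$ is singular, then $\XX$ is neither $\Pro^2$ nor $\Pro^1\times\Pro^1$. So it has a birational morphism to $\F_n$ for some $n\geq1$. Consider the pullback of the fibre class and the proper transform of the negative section. Both classes are defined over $\ks$ and are $\Gamma$-invariant. The first defines an equivariant morphism $X\to\Pro^1_{\ks}$. The second contains only one effective divisor, which is thus an invariant section defined over $\ks$. It remains to apply Lemma \ref{section}(i).
\end{proof}

\section{Rationality of the image}

Let $(\Pro^2_{\ks},\Gamma)$ be a cover of $Y$ as in Corollary \ref{reduction}. We call it \textit{reducible} if $Y$ has a cover $(\Pro^2_{\ks},\Gamma')$ whose geometric group has order less than $|H|$.

\begin{proposition}
\label{step}
If $H\ne1$, then either the cover is reducible, or $Y$ is birationally equivalent to one of the surfaces {\rm (A)}, {\rm (B)}, {\rm (C)}.
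\end{proposition}

A matrix representing a non-trivial element of $H$ has one-dimensional eigenspaces, so its minimal polynomial has degree $3$. In particular, $H$ contains no involutions. Groups of odd order are solvable \cite{FT63}. Hence, for some prime $\ell$, the group $H$ has a non-trivial characteristic elementary abelian $\ell$-subgroup $N$, which is normal in $\Gamma$. Let $u\in\mathrm{GL}_3(\ks)$ represent a non-trivial element of $N$. The next three subsections prove Proposition \ref{step} according to the type of $N$.

\subsection{Unipotent groups}
Let $\ell=p$. Then $u$ has a single eigenvalue $\lambda$ and a single fixed point $P\in\Pro^2(\kka)$. As $N$ is abelian, $P$ is the unique fixed point of $N$, so it is fixed by $\Gamma$. If $\lambda\in\ks$, then $P$ is a $\ks$-point and Lemma \ref{section}(ii) applies.

Assume that $\lambda\notin\ks$. Since $3\lambda=\operatorname{tr}u\in\ks$, one has $p=3$, and $A=\ks[u]$ is a purely inseparable cubic field. Let $v\in\ks(\lambda)^3$ represent $P$. The $\ks$-linear forms vanishing on $v$ make up a proper subspace of a one-dimensional $A$-vector space, so they are all zero. Hence the algebra of matrices over $\ks$ having $v$ as an eigenvector embeds in $\ks(\lambda)$ by the eigenvalue, and so it equals $A$. It follows that $H\subset W_A(\ks)$ and that $\Gamma$ normalizes $W_A$.

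Let $O\subset\Pro^2_{\ks}$ be the open orbit of $W_A$. Then $O/H$ is a torsor under $W_A/H$. The group $\Gamma/H$ acts compatibly on both, so they descend to a $\ka$-group $W_0$ and a $W_0$-torsor $O_0\approx Y$. By Lemma \ref{dlog}(i), $W_A/H$ is a quotient of $W_A/\langle u\rangle\cong\mathbb{G}_a^2$. Thus it is split, that is, a successive extension of groups $\mathbb{G}_a$. A smooth connected unipotent group which splits over $\ks$ is split over $\ka$ (see \cite[Theorem B.3.4]{CGP15}). Therefore the torsor $O_0$ is trivial and isomorphic to $\A^2_{\ka}$, and $Y$ is $\ka$-rational.

\subsection{Diagonal groups}
\label{diagonal}
Let $\ell\neq p$, and assume that the matrices representing elements of $N$ commute. The matrix $u$ is diagonalizable over $\ks$ with distinct eigenvalues. So we may assume that $N\subset T$ and that the fixed points of $N$ are the three coordinate points. The group $\Gamma$ permutes them through a subgroup $\Sigma\subset\SG_3$. Each element of $\Gamma$ is a composition of an element of $T$, an element of $\Sigma$, and a Galois automorphism applied to the coordinates.

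If $\Sigma$ is intransitive, Lemma \ref{section}(ii) applies. Otherwise apply Lemma \ref{isogeny} to $D=H\cap T$. Suppose that the isogeny $\varphi$ exists. It commutes with $\Sigma$ and with the Galois automorphisms. So $\Gamma/\ker\varphi$ acts on $T/\ker\varphi\cong T$ by compositions of the same kind. These extend to $\Pro^2_{\ks}$, and the cover is reducible.

It remains to treat $\Sigma=\SG_3$ and $D=D_3$. Here $p\ne3$, because $D$ is reduced. If $H=D$, then $\Gal(\ks/\ka)=\Gamma/H$ acts on the surface \eqref{cubic} and permutes the lines $\ks X_i$ through $\SG_3$. The stabilizer of $\ks X_1$ corresponds to a non-Galois cubic field $L$. By Hilbert's Theorem 90 it fixes a nonzero element $Z_1\in\ks X_1$. The conjugates $Z_1,Z_2,Z_3$ of this element satisfy $Z_1Z_2Z_3=c$ with $c\in\ka^*$. This is case (C).

If $H\ne D$, then $H/D\cong\CG_3$ since $|H|$ is odd. After rescaling the coordinates, $H$ is generated by $D_3$ and the cyclic permutation of coordinates. Denote this group by $N_9\cong\CG_3^2$. It is considered next.

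\subsection{The group $N_9$}
Let $\ell\ne p$, and assume that two matrices $u$, $v$ representing elements of $N$ do not commute. Then $uv=\zeta vu$ with $\zeta\neq1$, and taking determinants gives $\zeta^3=1$. So $p\ne3$, and $v$ permutes the eigenlines of $u$ cyclically. In suitable coordinates $u$ and $v$ generate $N_9$. Any other matrix representing an element of $N$ commutes with $u$ and $v$ after multiplication by a suitable $u^iv^j$, and then it is scalar. Thus $N=N_9$.

To finish both this case and the previous one, we show that the cover is reducible whenever $p\neq3$ and $N_9\subset H$ is normal in $\Gamma$.

The cubic forms invariant under the preimage of $N_9$ in $\mathrm{SL}_3(\ks)$ are spanned by $x_1^3+x_2^3+x_3^3$ and $x_1x_2x_3$. So $\Gamma$ preserves this pencil, which is the Hesse pencil (see \cite{AD09}). Blowing up its nine base points gives a relatively minimal elliptic surface $J\to\Pro^1_{\ks}$ with generic fibre $\mathcal{E}$. Take one exceptional curve as the origin. The group $N_9$ acts on $\mathcal{E}$ without fixed points, hence as the group of translations by $\mathcal{E}[3]$. It permutes the base points transitively, so the exceptional curves are exactly the $3$-torsion sections.

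Multiplication by $3$ identifies $\mathcal{E}/N_9$ with $\mathcal{E}$. This gives a semilinear action of $\Gamma/N_9$ on $\mathcal{E}$. It fixes the origin, which is the image of the nine exceptional curves, and hence preserves $\mathcal{E}[3]$. By uniqueness of the relatively minimal model, the action extends to $J$. Contracting the nine $3$-torsion sections, we obtain a cover $(\Pro^2_{\ks},\Gamma/N_9)$. This completes the proof of Proposition \ref{step}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{forms}]
We argue by induction on $\deg f$. By Corollary \ref{reduction} we may assume that $Y$ has a cover $(\Pro^2_{\ks},\Gamma)$ as above, with $|H|\leq\deg f$. If $H=1$, then $\Pro^2_{\ks}/\Gamma$ is a Severi--Brauer surface. Otherwise, by Proposition \ref{step}, we may assume that there is a cover $(\Pro^2_{\ks},\Gamma')$ with a smaller geometric group. Then the induction hypothesis applies to $\Pro^2_{\ks}/\Gamma'\approx Y$.

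If $Y$ is $\ka$-unirational or has a smooth $\ka$-point, then every projective model of $Y$ has a $\ka$-point by Theorem \ref{LN}. In cases (A) and (B) this implies $\ka$-rationality. In case (C) we get a $\ka$-point on the cubic surface $\Nm_{L/\ka}(\xi)=cx_0^3$. At this point $x_0\neq0$, because $L$ is a field. So $c$ is a norm, and $Y$ is birationally equivalent to the torus $\Nm_{L/\ka}(\xi)=1$. It is $\ka$-rational by Theorem \ref{tori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The morphism $f$ factors through the normalization of $Y$, which is $\ka$-unirational and satisfies the hypotheses of Theorem \ref{forms}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{SB}]
We use two results of Amitsur \cite{Ami55}: the kernel of $\Br(\ka)\to\Br(\ka(S))$ is generated by $[S]$, and Severi--Brauer surfaces with opposite classes are birationally equivalent. Apply Theorem \ref{forms} to the normalization of the image. The resulting surface has a $\ka(S)$-point. In case (A) its class is therefore $0$ or $\pm[S]$. In case (B) the class of $C$ is killed by $2$ and by $3$, so $C\cong\Pro^1_{\ka}$.

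In case (C) let $M$ be the Galois closure of $L$, let $F\subset M$ be the quadratic subfield, and let $\beta\in\Br(F)$ be the class of the cyclic algebra $(M/F,c)$. It splits over $F(S)$, so it comes from $\Br(\ka)$ and is invariant under $\Gal(F/\ka)$. On the other hand, the non-trivial element of $\Gal(F/\ka)$ inverts $\Gal(M/F)$ and fixes $c$, so it sends $\beta$ to $-\beta$. As $3\beta=0$, we get $\beta=0$, that is, $c\in\Nm_{M/F}(M^*)$. Then $c^2=\Nm_{F/\ka}(c)$ and $c^3$ both lie in $\Nm_{L/\ka}(L^*)$, and hence so does $c$. The surface is $\ka$-rational by Theorem \ref{tori}.
\end{proof}

\section{Quotients by finite group schemes}

We prove Theorem \ref{schemes} by induction on the order of $G$. If $G$ is \'etale, it follows from Theorem \ref{main}. So let $p>0$, let the Frobenius kernel $G_1\subset G$ be non-trivial, and put
$$
\g=\operatorname{Lie}G\subset\operatorname{Mat}_3(\ka)/\ka=H^0(\Pro^2,\mathcal{T}_{\Pro^2}).
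$$
The space $\g$ is nonzero, closed under $p$-th powers, and stable under conjugation by $G$. A subgroup scheme of height one is determined by its Lie algebra, and the invariants of $G_1$ are the functions killed by $\g$ (see \cite[II, \S7]{DG70}).

\subsection{Lie algebras of generic rank two}
Assume that $\g$ spans the tangent space at the generic point. Then in affine coordinates $\ka(x,y)^{G_1}=\ka(x^p,y^p)$. The Frobenius morphism of $\Pro^2$ is equivariant with respect to the Frobenius homomorphism of $\mathrm{PGL}_3$. So $G$ acts on this field through a subgroup scheme $G/G_1\subset\mathrm{PGL}_{3,\ka}$, and we conclude by induction.

From now on $\g$ generically spans a line. It then consists of sections of a saturated invertible subsheaf $\OO(d)\subset\mathcal{T}_{\Pro^2}$. Since $H^0(\mathcal{T}_{\Pro^2}(-2))=0$, one has $d=1$ or $d=0$.

\subsection{Group schemes having a fixed point}
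\label{fixed}
If $G$ fixes a $\ka$-point scheme-theoretically, then $\Pro^2_{\ka}/G$ is $\ka$-rational. Indeed, take this point to be $(0:0:1)$, apply Lemma \ref{miyata} with $M=\ka(x_2/x_1)$ and $x=x_3/x_1$, and use L\"uroth's theorem.

This covers the case $d=1$. Here the subsheaf is given by a vector $v\in\ka^3=H^0(\mathcal{T}_{\Pro^2}(-1))$, and $\g$ consists of classes of matrices $v\otimes\lambda$, where $\lambda$ is a linear form. Fix one with $\lambda\ne0$. Let $g$ be a matrix representing an element of $G(R)$, where $R$ is a local $\ka$-algebra. Then
$$
gv\otimes\lambda g^{-1}=v\otimes\mu+b\cdot\mathrm{Id}
$$
for some linear form $\mu$ and some $b\in R$. The direct summand $\ker(\lambda g^{-1})$ has rank two, so it contains a vector whose image in $R^3/Rv$ is part of a basis. Evaluating at this vector gives $b=0$. Hence $gv\in Rv$.

\subsection{Group schemes normalizing a cubic algebra}
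Let $d=0$. Then $\g=\ka x$ for a matrix $x$ whose vector field has isolated zeros. So the algebra $A=\ka[x]$ has dimension $3$, and $\ka^3\cong A$ as an $A$-module. One has $x^p=cx+e$ for some $c,e\in\ka$; in particular $p\geq3$. Conjugation by a point of $G$ is an automorphism $\sigma$ of $A$ of the form $\sigma(x)=ax+b$. Therefore $G\subset W_A\rtimes\Aut(A)$, where $(w,\sigma)$ acts on $\Pro(A)$ by $u\mapsto w\sigma(u)$.

\smallskip

\textit{Case $c=0$, $p>3$.} The matrix $x$ has the single eigenvalue $\frac13\operatorname{tr}x$, so we may assume that it is nilpotent. Taking traces gives $b=0$. Thus $G$ preserves the line $\ker x$, and Subsection \ref{fixed} applies.

\smallskip

\textit{Case $c=0$, $p=3$.} By Lemma \ref{dlog}(ii) the map $\psi(u)=u'/u$ identifies $W_A/G_1$ with the affine plane $A/\ka$. By the chain rule,
$$
\psi(w\sigma(u))=\psi(w)+a\,\sigma(\psi(u)).
$$
So $G/G_1$ acts on this plane by affine transformations, and we conclude by induction.

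\smallskip

\textit{Case $c\neq0$.} The algebra $A$ is \'etale. Over $\ks$ the group $W_A$ becomes $T$ and $\Aut(A)$ becomes $\SG_3$. The group scheme $D=G\cap W_A$ contains $G_1$. Let $\Sigma\subset\SG_3$ be generated by $\Sigma_0=(G/D)(\ks)$ and the image of $\Gal(\ks/\ka)$. Then $\Sigma_0$ is normal in $\Sigma$, and $D$ is $\Sigma$-invariant. If $\Sigma$ is intransitive, then $G$ fixes a $\ka$-point. Otherwise apply Lemma \ref{isogeny}.

If the isogeny $\varphi$ exists, it commutes with the Galois action and so is defined over $\ka$. The group scheme $G$ acts on $W_A/\ker\varphi\cong W_A$ through the homomorphism $(w,\sigma)\mapsto(\varphi(w),\sigma)$ to $\mathrm{PGL}_{3,\ka}$. Its kernel is non-trivial, and we conclude by induction.

Otherwise $\Sigma=\SG_3$ and $D\otimes\ks=D_3$. Since $D$ is non-reduced, $p=3$. If $\Sigma_0=1$, the quotient is birationally equivalent to the torus $W_A/D$, and Theorem \ref{tori} applies. So assume that $\Sigma_0$ contains an element $\tau$ of order $3$.

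The group $\Gamma=\Sigma_0\rtimes\Gal(\ks/\ka)$ acts on the surface \eqref{cubic} with field of invariants $\ka(\Pro^2)^G$, and permutes the lines $\ks X_i$. Put $Z_i=\tau^iX_1$ for $i=1,2,3$, and $q=Z_1Z_2Z_3\in\ks^*$. Let $e_1$, $e_2$ be the first two elementary symmetric functions of the $Z_i$, and put $\Delta=\prod_{i<j}(Z_i-Z_j)$. The field of $\tau$-invariants is $\ks(e_1,e_2,\Delta)$. In characteristic $3$ the discriminant formula reads
$$
\Delta^2=e_1^2e_2^2-qe_1^3-e_2^3 .
$$
For $s=e_2/e_1$ and $t=\Delta/e_1^2$ this becomes $t^2=s^2-(q+s^3)/e_1$. Hence the field of $\tau$-invariants is $\ks(s,t)$.

Each $\gamma\in\Gamma$ normalizes $\langle\tau\rangle$, so it permutes the $Z_i$ up to a common factor $\lambda\in\ks^*$. Thus $\gamma s=\lambda s$ and $\gamma t=\pm\lambda t$. We obtain a cover $(\Pro^2_{\ks},\Gamma/\langle\tau\rangle)$ of $\Pro^2_{\ka}/G$ with the fixed point $s=t=0$. By Lemma \ref{section}(ii) and Theorem \ref{LN} the quotient is $\ka$-rational. This completes the proof of Theorem \ref{schemes}.

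\begin{proof}[Proof of Corollary \ref{linear}]
Apply Lemma \ref{miyata} with $M=\ka(x_2/x_1,x_3/x_1)$ and $x=x_1$. The field $M^G$ is rational by Theorem \ref{schemes}.
\end{proof}

Finally, we show that Theorems \ref{main} and \ref{schemes} do not extend to all geometrically rational images of the plane.

\begin{example}
\label{example}
Let $\ka$ be the field with two elements and let $P(t)=t^3+t+1$. The equation
$$
x^2+xy+y^2=P(t)
$$
defines a smooth conic bundle $Y_0\to\Pro^1_{\ka}$. Its singular fibres lie over the closed points $P=0$ and $\infty$. They are irreducible, because these points have odd degree. So $\rho(Y_0)=2$ and $K_{Y_0}^2=4$. Such a conic bundle is minimal by \cite[Theorems 4 and 5]{Isk79}, and a minimal geometrically rational surface with $K^2\leq4$ over a perfect field is not $\ka$-rational by \cite[Chapter 4]{Isk96}.

Put $s=\sqrt t$. Over $\ka(s)$ the generic fibre has the point $(P(s),0)$, so $\ka(Y_0)(s)=\ka(s,z)$ for some $z$. Hence
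$$
\ka(s^2,z^2)\subset\ka(Y_0)\subset\ka(s,z).
$$
Let $Y$ be the normalization in $\ka(Y_0)$ of the projective plane with affine coordinates $s^2$, $z^2$. The Frobenius morphism of $\Pro^2_{\ka}$ factors through $Y$. Thus $Y$ is the image of $\Pro^2_{\ka}$ under a morphism of degree $2$, and it is geometrically rational but not $\ka$-rational.
\end{example}

\end{document}
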